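\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hs}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\jac}{Jac}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}.}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[GWHF with hyperuniform zeros]{Which Gaussian Weyl-Heisenberg functions have hyperuniform zeros?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian Weyl-Heisenberg function, zero set, hyperuniformity, winding number, spectrogram}
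\subjclass[2020]{60G15, 60G55, 94A12}

\begin{document}

\begin{abstract}
We consider twisted stationary Gaussian functions on the plane with $C^1$ paths, and make no assumption on the decay or symmetry of their covariance. We allow any mean that is bounded together with its twisted derivatives.

When zeros are weighted by their winding numbers, the variance of the count in a disk is bounded above and below by multiples of the radius. When they are not weighted, the variance is at least a multiple of the area, unless the covariance is that of the Gaussian entire function up to an area-preserving linear map. Under a little more smoothness we obtain a criterion that covers all kernels and means: the zeros are hyperuniform if and only if those of negative winding number have vanishing density.

As a consequence, the zeros of the short-time Fourier transform of a signal in white noise are hyperuniform if and only if the window is a generalized Gaussian. The local maxima of the Gaussian spectrogram fail to be hyperuniform for every signal with bounded spectrogram.
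\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Gaussian Weyl-Heisenberg functions}
A \emph{Gaussian Weyl-Heisenberg function} (GWHF) is a sum $F=F_0+F_1$, where $F_1\colon\C\to\C$ is deterministic and $F_0$ is a centered, circularly symmetric Gaussian field with
\[
\E\big[F_0(z)\overline{F_0(w)}\big]=H(z-w)\,e^{i\Im(z\bar w)}.
\]
One calls $H$ the \emph{twisted kernel}. It satisfies $H(-z)=\overline{H(z)}$. The \emph{twisted shifts} $\T_\xi f(z)=f(z-\xi)e^{i\Im(z\bar\xi)}$ preserve the law of $F_0$, and they commute with the \emph{twisted derivatives}
\[
\D_1=\partial-\tfrac{\bar z}{2},\qquad \D_2=\bar\partial+\tfrac z2 .
\]
The basic example is $H(z)=e^{-|z|^2/2}$. In that case $F_0=e^{-|z|^2/2}G_0$, where $G_0$ is the translation-invariant Gaussian entire function (GEF).

The model is due to Haimi, Koliander and Romero \cite{HKR}. Feldheim, Haimi, Koliander and Romero \cite{FHKR} proved that, under smoothness and decay assumptions, the number of zeros in a disk of radius $R$, counted with sign, has variance $O(R)$. They also showed that the plain number of zeros has variance of order $R^2$ for the kernel $(1-|z|^2)e^{-|z|^2/2}$ and zero mean. In this article we show that the first bound is always sharp, and that the second behavior is the rule, with an exceptional case that we identify.

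\subsection{Assumptions}
Our only standing assumptions are
\begin{equation}\label{A0}
F_1\in C^1,\qquad F_0\in C^1\ \text{almost surely},\qquad H(0)=1,\qquad DH(0)=0 .
\end{equation}
The last two conditions are normalizations. Indeed, $DH(0)=i\ell$ for a real linear form $\ell$, and multiplying $F$ by $e^{-i\ell(z)}$ replaces $H$ with $e^{-i\ell}H$. This affects neither the zeros nor their orientation, and it preserves the two conditions below.

Most results also assume that, for some $M<\infty$,
\begin{equation}\label{A1}
|F_1|,\ |\D_1F_1|,\ |\D_2F_1|\le M\quad\text{on }\C .
\end{equation}
Only for the upper bound on uncharged zeros do we need
\begin{equation}\label{A2}
H\in C^4,\qquad F_1\in C^2,\qquad |\D_i\D_jF_1|\le M\quad(i,j=1,2).
\end{equation}
For comparison, \cite{FHKR} assumes \eqref{A1}, $F_1\in C^2$, $H\in C^6$, $|H|<1$ away from the origin, and quadratic decay of $H$ and of its twisted derivatives up to order two.

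\subsection{Charged zeros and hyperuniformity}
The \emph{charge} of a zero is the sign of the Jacobian of $F$ at that point. For a disk $B$, let $N_B^+$ and $N_B^-$ be the numbers of positive and negative zeros in $B$, and set
\[
\kappa_B=N_B^+-N_B^-,\qquad N_B=N_B^++N_B^- .
\]

\begin{theorem}\label{th1}
Let $F$ be a GWHF satisfying \eqref{A0}, and let $B$ be any disk of radius $R\ge1$.
\begin{itemize}
\item[(i)] There is a constant $C$, depending only on $H$, such that
\[
\var[\kappa_B]\le C\int_{\partial B}\big(1+|\D_1F_1|^2+|\D_2F_1|^2\big)\,e^{-|F_1|^2/2}\,|dz| .
\]
\item[(ii)] If \eqref{A1} holds, then $cR\le\var[\kappa_B]\le CR$, where $c,C>0$ depend only on $H$ and $M$.
\item[(iii)] If $F_1=0$, then
\[
\lim_{R\to\infty}\frac{\var[\kappa_B]}{R}=\frac1{2\pi^2}\int_0^{2\pi}\!\!\int_0^\infty\frac{|\partial_r[H(re^{i\theta})]|^2}{1-|H(re^{i\theta})|^2}\,dr\,d\theta .
\]
\end{itemize}
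\end{theorem}

Part (i) extends \cite[Theorem 1.1]{FHKR} to every kernel for which charges are defined by $C^1$ paths, and to unbounded means. Part (ii) adds the matching lower bound. The existence of the limit in (iii) was shown for radial kernels, under further assumptions, in \cite[Theorem 1.14]{HKR}. For the GEF the limit equals $\zeta(3/2)/(4\sqrt\pi)$, as found by Forrester and Honner \cite{FH}.

\subsection{Non-hyperuniformity of uncharged zeros}
We say that $H$ is \emph{of analytic type} if
\[
H(z)=e^{-|Lz|^2/2}\qquad\text{for some }L\in SL_2(\R).
\]
In that case $F_0$ is a weighted GEF composed with $L$, and it has no negative zeros.

\begin{theorem}\label{th2}
Let $F$ be a GWHF satisfying \eqref{A0} and \eqref{A1}. Let $B$ be any disk of radius $R\geq1$, and let $X$ be any of $N_B$, $N_B^+$, $N_B^-$.
\begin{itemize}
\item[(i)] If $H$ is not of analytic type, then there are $c,R_0>0$, depending only on $H$ and $M$, such that
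\[
\var[X]\ge cR^2\qquad\text{for }R\ge R_0 .
\]
\item[(ii)] For every $H$ and every $\eta>0$, the same holds for all disks with $\E[N_B^-]\ge\eta R^2$. The constants now also depend on $\eta$.
\item[(iii)] If \eqref{A2} holds, then $\var[X]\le CR\big(1+\E[N^-_B]^{1/2}\big)\le C'R^2$, where $C,C'$ depend only on $H$ and $M$.
\end{itemize}
\end{theorem}

In (i) and (ii) the variance is allowed to be infinite. Let $B_R$ be the disk of radius $R$ centered at $0$, and call the zeros \emph{hyperuniform} if $\var[N_{B_R}]=o(R^2)$.

\begin{coro}[Classification]\label{cor}
Let $F$ be a GWHF satisfying \eqref{A0}.
\begin{itemize}
\item[(i)] If $F_1=0$, then the zeros are hyperuniform if and only if $H$ is of analytic type. If $H$ is not of analytic type and is $C^4$, then $R^{-2}\var[N_{B_R}]$ has a finite positive limit.
\item[(ii)] If \eqref{A1} and \eqref{A2} hold, then the zeros are hyperuniform if and only if $\E[N^-_{B_R}]=o(R^2)$.
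\end{itemize}
\end{coro}

To our knowledge, non-hyperuniformity was previously established only for zero mean and the Laguerre kernels $L_n(|z|^2)e^{-|z|^2/2}$ with $1\le n\le5$. The case $n=1$ is \cite[Theorem 1.2]{FHKR}, and the other four were checked there by symbolic computation. Unlike that computation, our argument does not give a useful numerical value for $c$.

\subsection{Applications to Gaussian entire functions}
We can now treat all higher Landau levels, and with a mean. This extends \cite[Theorems 1.3--1.5]{FHKR}.

\begin{theorem}\label{th3}
Let $G=G_0+G_1$, where $G_1$ is entire and $|G_1|e^{-|z|^2/2}$ is bounded. As $R\to\infty$, the number of zeros of $G$ in $B_R$ has variance $\asymp R$. Each of the following counts in $B_R$ has variance $\asymp R^2$:
\begin{itemize}
\item[(i)] the number of zeros of $(\bar z-\partial)^nG$, for any fixed $n\ge1$;
\item[(ii)] the number of local maxima, and the number of saddle points, of $e^{-|z|^2/2}|G|$.
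\end{itemize}
\end{theorem}

\subsection{Applications in statistical signal processing}
The short-time Fourier transform with a non-zero window $g\in\mathcal S(\R)$ is
\[
V_gf(x,y)=\int_\R f(t)\overline{g(t-x)}e^{-2\pi ity}\,dt .
\]
The space $M^\infty(\R)$ consists of the distributions $f$ for which $V_gf$ is bounded; it does not depend on $g$. A \emph{generalized Gaussian} is a non-zero multiple of $e^{-\alpha t^2+\beta t}$ with $\alpha,\beta\in\C$ and $\Re\alpha>0$.

\begin{theorem}\label{th4}
Let $f\in M^\infty(\R)$ and let $\mathcal W$ be standard complex white noise. As $R\to\infty$:
\begin{itemize}
\item[(i)] the number of zeros of $V_g(f+\mathcal W)$ in $B_R$ has variance $\asymp R$ if $g$ is a generalized Gaussian, and $\asymp R^2$ for every other window;
\item[(ii)] for $g(t)=e^{-\pi t^2}$, the number of local maxima of $|V_g(f+\mathcal W)|^2$ in $B_R$ has variance $\asymp R^2$.
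\end{itemize}
\end{theorem}

Part (ii) is proved in \cite{FHKR} for $f=0$, and is expected there for signals whose spectrogram decays. No decay turns out to be needed.

\subsection{Methods and related literature}
Decay assumptions can be avoided because, by the Stone--von Neumann theorem, every twisted kernel is square integrable. The upper bound in Theorem \ref{th1} comes from Gaussian interpolation \cite{HPS}, used in the spirit of the covariance formula for topological events of Beliaev, Muirhead and Rivera \cite{BMR}. For zero mean it yields an exact expression of the kind obtained for the winding of planar Gaussian processes by Le Doussal, Etzioni and Horovitz \cite{LEH} and by Buckley and Feldheim \cite{BF}.

Lower bounds for variances of zero counts are usually obtained by computing one term of a chaos expansion. This is the method of \cite{FHKR}. In the stationary setting it is used by Lachi\`eze-Rey \cite{LR} on the line, and by Gass \cite{Ga} in higher dimensions. For Hermite windows, Bellourak, Meignen, Polisano and Nahon \cite{BMPN} give formulas for the two-point functions, and Abreu and Shirai \cite{AS} study correlations between the zeros of different Landau levels.

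We do not compute any chaos component. Instead we show that the expected count, conditionally on $F(w)=s$, is not constant in $s$, and we add up this information over $w$. The heuristic is that moving $s$ a distance $\delta$ away from $0$ destroys a close pair of opposite zeros with probability about $\sqrt\delta$, while all other effects are smaller. Nearly degenerate points also drive the lower bound of Nazarov and Sodin for the number of nodal domains \cite{NS}, through a different argument. To make the heuristic rigorous for $C^1$ functions, we average over a complex line of Cameron--Martin shifts. This reduces the local count to an explicit integral, to which a monotonicity inequality applies.

\subsection{Organization}
Section \ref{sec_pre} collects properties of twisted kernels, and Section \ref{sec_test} gives a general lower bound for variances. Theorem \ref{th1} is proved in Section \ref{sec_charge}. Theorem \ref{th2} and Corollary \ref{cor} are proved in Section \ref{sec_unch}. Section \ref{sec_app} derives the applications, and Section \ref{sec_aux} contains an elementary auxiliary lemma.

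\section{Preliminaries on Twisted Stationarity}\label{sec_pre}

\subsection{Notation}
Area measure is $dA$, $x_+=\max\{x,0\}$, and $\jac f=|\partial f|^2-|\bar\partial f|^2$. For $e\in\C$, the directional derivative is $\partial_e$, and its twisted version is
\[
\nabla_e=e\D_1+\bar e\D_2=\partial_e-i\Im(e\bar z).
\]
At a zero of $f$ we have $\jac f=|\D_1f|^2-|\D_2f|^2$. Twisted shifts translate zeros and preserve their charges. Unless otherwise indicated, constants depend only on $H$, and on $M$ when \eqref{A1} is assumed.

\subsection{The reproducing kernel space}
Let $\Hs$ be the Hilbert space with reproducing kernel $\T_wH(z)$, so that $f(z)=\langle f,\T_zH\rangle$ for $f\in\Hs$. It is the Cameron--Martin space of $F_0$. The twisted shifts are unitary and strongly continuous on $\Hs$, and $\T_\xi\T_{\xi'}=e^{-i\Im(\xi\bar\xi')}\T_{\xi+\xi'}$. Their generators are
\[
A_e=\tfrac{d}{d\tau}\big|_{\tau=0}\T_{\tau e}=-\partial_e+i\Im(z\bar e),\qquad [A_1,A_i]=2i .
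\]
Let $\Hs^1$ and $\Hs^\infty$ consist of those $f$ for which the map $z\mapsto\T_zf$ is $C^1$ and $C^\infty$, respectively. The space $\Hs^\infty$ is dense in $\Hs$, is invariant under each $A_e$, and consists of smooth functions.

Almost sure convergence of Gaussian variables implies convergence in $L^2$. Hence \eqref{A0} gives $H\in\Hs^1$ and $H\in C^2$, and
\[
\nabla_ef(z)=\langle f,\T_zA_eH\rangle,\qquad f\in\Hs .
\]
Since $DH(0)=0$, the value $F(z)$ is independent of $(\D_1F(z),\D_2F(z))$.

\begin{lemma}\label{lem_H}
Let $f,h\in\Hs$.
\begin{itemize}
\item[(i)] $\langle f,\T_zh\rangle\to0$ as $z\to\infty$, and $\int_\C|\langle f,\T_zh\rangle|^2dA\le\pi\|f\|^2\|h\|^2$.
\item[(ii)] If $h\in\Hs^1$, then $\int_\gamma|\langle f,\T_zh\rangle|^2|dz|\le C_h\|f\|^2$ for every circle $\gamma$. The contribution of $\{|z|>r\}$ tends to $0$ as $r\to\infty$, uniformly in $\gamma$.
\item[(iii)] $A_eH\ne0$ for $e\neq0$, and $1-|H(z)|^2\asymp\min\{1,|z|^2\}$.
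\end{itemize}
\end{lemma}

\begin{proof}
By the Stone--von Neumann theorem, $\Hs$ is an orthogonal sum of copies of the Schr\"odinger representation. On each copy the integral bound holds with equality, by Moyal's identity \cite[Chapter 1]{Fo}. The triangle and Cauchy--Schwarz inequalities extend it to the sum. The function $v(z)=|\langle f,\T_zh\rangle|^2$ is integrable and uniformly continuous, so it tends to $0$.

If $h\in\Hs^1$, then $|\partial_ev|\le2|\langle f,\T_zh\rangle||\langle f,\T_zA_eh\rangle|$, so $\int|Dv|\,dA\le C_h\|f\|^2$. Integrating along the outer normals of $\gamma$ gives $\int_\gamma v\,|dz|\le\int|Dv|\,dA$. For the tail, apply this to $v$ times a cutoff that vanishes on $B_{r-1}$.

If $|H(z)|=1$ for some $z\ne0$, then $\T_zH$ is a multiple of $H$. Then $|H(nz)|=1$ for all $n$, contradicting (i). In the same way $A_eH\ne0$. Finally, $H(\tau e)=1-\tfrac12\tau^2\|A_eH\|^2+o(\tau^2)$ uniformly for $|e|=1$, which gives (iii).
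\end{proof}

By duality,
\begin{equation}\label{eq_dual}
\Big\|\int\alpha(z)\,\T_zh\,d\lambda(z)\Big\|^2\le C_h\int|\alpha|^2\,d\lambda ,
\end{equation}
if $\lambda$ is area measure and $h\in\Hs$, or if $\lambda$ is arc length on a circle and $h\in\Hs^1$. Set
\[
k(z)=|H(z)|+\sum_{j=1,2}\big(|\D_jH(z)|+|\D_jH(-z)|\big).
\]
Since $|\nabla_eH(z)|=|\langle A_eH,\T_{-z}H\rangle|$, the function $k$ is bounded and tends to $0$ at infinity. It is square integrable on $\C$, and uniformly so on circles. Near the origin $k\gtrsim1$ and $|\D_jH(z)|\lesssim|z|$. Hence, for all $z$,
\begin{equation}\label{eq_k}
|\D_jH(\pm z)|\lesssim k(z)\,\big(1-|H(z)|^2\big)^{1/2}.
\end{equation}

\subsection{Kernels of analytic type}
If $L\in SL_2(\R)$, then $F\circ L^{-1}$ is a GWHF with kernel $H\circ L^{-1}$. This change of variables preserves charges and, up to the value of $M$, our assumptions.

\begin{lemma}\label{lem_type}
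The vector $(F(z),\D_1F(z),\D_2F(z))$ is degenerate if and only if $H$ is of analytic type. If $H$ is not of analytic type, then there are $\varphi,\psi,\chi\in\Hs^\infty$ and a non-zero quadratic form $\chi_2\colon\R^2\to\C$ such that
\begin{equation}\label{eq_jets}
\varphi(z)=z+O(|z|^2),\qquad\psi(z)=\bar z+O(|z|^2),\qquad\chi(z)=\chi_2(z)+O(|z|^3).
\end{equation}
\end{lemma}

\begin{proof}
Degeneracy means that a non-zero operator $\nabla_e+i\nabla_{e'}$ annihilates $F_0$, and hence $H$. By Lemma \ref{lem_H}(iii), $e$ and $e'$ are linearly independent over $\R$. After a change of variables in $SL_2(\R)$, the operator is a multiple of $\D_2$ or of $\D_1$. Thus $H=e^{-|z|^2/2}h$ or $H=e^{|z|^2/2}\bar h$, with $h$ entire. The identity $H(-z)=\overline{H(z)}$ forces $h=1$, and the second case is excluded because $H$ is bounded. Conversely, if $H=e^{-|z|^2/2}$, then $\D_2F_0=0$.

In the non-degenerate case $H,A_1H,A_iH$ are linearly independent. So $f\mapsto(f(0),Df(0))$ maps the dense subspace $\Hs^\infty$ onto $\C^3$, which gives $\varphi$ and $\psi$. Let $\mathcal N\subset\Hs^\infty$ be the kernel of this map. If no $\chi$ existed, then $\mathcal N$ would be invariant under $A_1$ and $A_i$. These operators would then act on the three-dimensional space $\Hs^\infty/\mathcal N$ with commutator $2i$. This is impossible, because a commutator of matrices has trace zero.
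\end{proof}

If $H=e^{-|z|^2/2}$, we take $\varphi=zH$ and $\chi=z^2H$, which belong to $\Hs^\infty$. In particular, for every kernel there is $\varphi\in\Hs^\infty$ with $\varphi(0)=0$ and $D\varphi(0)$ invertible.

\subsection{The Kac--Rice formula}
Let $\Phi$ be the sum of a deterministic $C^1$ function and a circularly symmetric Gaussian function with $C^1$ paths, on an open set where $\var[\Phi(z)]>0$. Almost surely, the zeros of $\Phi$ are non-degenerate and avoid any given null set. The negative zeros have intensity
\begin{equation}\label{eq_KR}
p_{\Phi(z)}(0)\ \E\big[(|\D_2\Phi(z)|^2-|\D_1\Phi(z)|^2)_+\,\big|\,\Phi(z)=0\big],
\end{equation}
where $p$ denotes the probability density \cite{AAL,AW}. No further smoothness is needed. Locally $\Phi=\tilde\Phi+\xi h$, with $\xi$ a standard Gaussian variable independent of $\tilde\Phi$ and $h$ deterministic and zero-free, and one applies Sard's theorem and the area formula to $-\tilde\Phi/h$. We also use the analogous formula for pairs of zeros, which holds when the values at distinct points are jointly non-degenerate \cite[Chapter 6]{AW}.

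\section{A Lower Bound for Variances}\label{sec_test}

Fix a non-zero $\varphi\in\Hs^\infty$ with $\varphi(0)=0$. For $w,s,m\in\C$, set
\[
F^w=\T_{-w}F,\qquad G^w=F^w-F(w)H,\qquad\Phi^w_{s,m}=G^w+sH+m\varphi .
\]
Then $G^w(0)=0$, and $G^w$ is independent of $F(w)$. Thus $\Phi^w_{s,m}$ is the field seen from $w$, conditioned on $F(w)=s$ and shifted by $m\varphi$.

A \emph{test function} is a bounded function $u\colon\C\to\R$, supported in the unit disk, with $\int u\,dA=\int s\,u(s)\,dA(s)=0$. For a real functional $X=X(F)\in L^2$, define
\[
\mathcal L_X(w,m)=\int_\C u(s)\,\E\big[X(\T_w\Phi^w_{s,m})\big]\,dA(s).
\]

\begin{lemma}\label{lem_test}
Assume \eqref{A1}. Let $\lambda$ be area measure on a bounded set, or arc length on a circle. Let $m(w)$ be measurable, with $|m(w)|\le K$. Then
\[
\int|\mathcal L_X(w,m(w))|^2\,d\lambda(w)\le C\var[X],
\]
where $C$ depends only on $H$, $M$, $\varphi$, $K$ and $\|u\|_\infty$.
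\end{lemma}

\begin{proof}
Let $Z_w$ be the variable in the complex Gaussian space of $F_0$ with $\E[F_0(z)\overline{Z_w}]=\T_w\varphi(z)$. It is independent of $F(w)$, because $\varphi(0)=0$. With $m=m(w)$, put
\[
Y_w=\frac{u(F(w))}{p_{F(w)}(F(w))}\,\exp\big(2\Re(\bar mZ_w)-|m|^2\|\varphi\|^2\big).
\]
By the Cameron--Martin formula, $\mathcal L_X(w,m)=\E[XY_w]$. By \eqref{A1}, $\E[Y_w^2]\le C$.

The variable $Y_w$ is a function of $(F_0(w),Z_w)$. By the two conditions on $u$, it is orthogonal to the constants and to the first chaos. On the $n$-th chaos, the correlation between functions of two Gaussian vectors is at most the $n$-th power of their largest canonical correlation \cite[Chapter 4]{Ja}. Therefore
\[
|\E[Y_wY_{w'}]|\le C\sum_{f,h\in\{H,\varphi\}}|\langle f,\T_{w-w'}h\rangle|^2 .
\]
Lemma \ref{lem_H} and Schur's test give $\E\big[(\int\alpha Y_w\,d\lambda)^2\big]\le C\int\alpha^2d\lambda$ for real $\alpha$. Hence
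\[
\Big|\int\alpha(w)\,\mathcal L_X(w,m(w))\,d\lambda\Big|=\Big|\cov\Big[X,\int\alpha Y_w\,d\lambda\Big]\Big|\le C\var[X]^{1/2}\|\alpha\|_{L^2(\lambda)},
\]
and the lemma follows by duality.
\end{proof}

\section{Variance of Aggregated Charge: Proof of Theorem \ref{th1}}\label{sec_charge}

After a twisted shift we may assume that $B=B_R$.

\subsection{Upper bound and asymptotics}
Let $z(\tau)=Re^{i\tau/R}$ and $X(\tau)=e^{-iR\tau}F(z(\tau))$. Then $X'(\tau)=e^{-iR\tau}\nabla_{z'(\tau)}F(z(\tau))$. The total charge is the winding number of $F$ along $\partial B$, so
\[
\kappa_B=R^2+\frac1{2\pi}\int_0^{2\pi R}\Im\frac{X'}{X}\,d\tau .
\]
Let $\mu$ be the mean of $X$ and $\Lambda(\tau,\sigma)$ its covariance. Subscripts on $\Lambda$ denote derivatives. We have $|\Lambda|=|H(z(\tau)-z(\sigma))|$, and we abbreviate $k=k(z(\tau)-z(\sigma))$.

\step1 We derive a formula for the variance. Let
\[
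W_\varepsilon=\frac1{2\pi}\int_0^{2\pi R}\frac{\Im(\bar XX')}{|X|^2+\varepsilon^2}\,d\tau,\qquad\delta_\varepsilon(x)=\frac{\varepsilon^2}{\pi(|x|^2+\varepsilon^2)^2}.
\]
The function $\delta_\varepsilon$ is an approximate identity on $\C$. Let $h$ be an independent copy of $X-\mu$. An integration by parts shows that the derivative of $W_\varepsilon$ in the direction $h$ is $\int\delta_\varepsilon(X)\Im(\bar hX')\,d\tau$. There are no boundary terms, since $X$ and $h$ acquire the same phase after one turn.

Let $X^t=\mu+t(X-\mu)+\sqrt{1-t^2}\,\tilde h$, with $\tilde h$ a further independent copy. The Gaussian interpolation formula \cite{HPS} states that $\cov[U(X),V(X)]=\int_0^1\E\big[dU(X)[h]\,dV(X^t)[h]\big]dt$. Averaging over $h$ gives
\[
\cov[W_\varepsilon,W_{\varepsilon'}]=\frac12\int_0^1\!\!\iint\Re\Big(\bar\Lambda\ \E\big[\delta_\varepsilon(X(\tau))\,\delta_{\varepsilon'}(X^t(\sigma))\,X'(\tau)\overline{(X^t)'(\sigma)}\big]\Big)\,d\tau\,d\sigma\,dt .
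\]
The vector $(X(\tau),X^t(\sigma))$ has mean, covariance and covariance determinant
\[
\vec\mu=\begin{pmatrix}\mu(\tau)\\\mu(\sigma)\end{pmatrix},\qquad\Sigma=\begin{pmatrix}1&t\Lambda\\t\bar\Lambda&1\end{pmatrix},\qquad D=1-t^2|\Lambda|^2 .
\]
By Gaussian regression, the expectation above is at most $C_{B,F_1}/D$ in absolute value, uniformly in $\varepsilon,\varepsilon'$. Moreover
\begin{equation}\label{eq_log}
\int_0^1\frac{dt}D\lesssim\log\frac2{1-|\Lambda|^2},
\end{equation}
which is integrable by Lemma \ref{lem_H}(iii). So $\cov[W_\varepsilon,W_{\varepsilon'}]$ converges as $\varepsilon,\varepsilon'\to0$, and $W_\varepsilon-\E W_\varepsilon$ is Cauchy in $L^2$. Since $W_\varepsilon\to\kappa_B-R^2$ almost surely, the limit of the covariances is $\var[\kappa_B]$.

Put $v=\Sigma^{-1}\vec\mu$, $q=\vec\mu^{\,*}v$ and $P=e^{-q}/(\pi^2D)$. Recall that $X'(\tau)$ is independent of $X(\tau)$. By regression, the expectation converges to
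\[
P\Big[t\Lambda_{\tau\sigma}+\frac{t^3\bar\Lambda\Lambda_\tau\Lambda_\sigma}D+\Pi\Big],\qquad\Pi=\big(\mu'(\tau)-t\Lambda_\tau v_2\big)\overline{\big(\mu'(\sigma)-t\bar\Lambda_\sigma v_1\big)} .
\]
For $t<1$ we integrate the term containing $\Lambda_{\tau\sigma}$ by parts in $\sigma$. Both $P$ and $\bar\Lambda\Lambda_\tau$ are periodic, so
\begin{equation}\label{eq_var}
\var[\kappa_B]=\frac12\int_0^1\!\!\iint P\,\Re\Xi\ d\tau\,d\sigma\,dt,
\end{equation}
where
\begin{align*}
\Xi&=-t\Lambda_\tau\bar\Lambda_\sigma-t\bar\Lambda\Lambda_\tau\,\partial_\sigma\log P+\frac{t^3\bar\Lambda^2\Lambda_\tau\Lambda_\sigma}D+\bar\Lambda\Pi,\\
\partial_\sigma\log P&=\frac{2t^2\Re(\bar\Lambda\Lambda_\sigma)}D-2\Re\big(\bar v_2\mu'(\sigma)\big)+2t\Re(\bar v_1\Lambda_\sigma v_2).
\end{align*}

\step2 We prove (i). The eigenvalues of $\Sigma$ lie in $[D/2,2]$, so $|v|^2\le2q/D$ and $q\ge|\vec\mu|^2/2$. By \eqref{eq_k}, $|\Lambda_\tau|,|\Lambda_\sigma|\lesssim k\sqrt D$. Estimating term by term,
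\[
\big|\Xi-\bar\Lambda\mu'(\tau)\overline{\mu'(\sigma)}\big|\lesssim k^2(1+q)(1+|\mu'(\tau)|)(1+|\mu'(\sigma)|).
\]
We also have
\[
P(1+q)\lesssim\frac{e^{-|\vec\mu|^2/4}}D,\qquad\big|P-\pi^{-2}e^{-|\vec\mu|^2}\big|\lesssim|\Lambda|\,\frac{e^{-|\vec\mu|^2/4}}D .
\]
The second bound follows from the first if $|\Lambda|\ge1/2$, and by differentiating $P$ in $t$ otherwise. With $\alpha=e^{-|\mu|^2}\mu'$ and $\omega=(1+|\mu'|)e^{-|\mu|^2/4}$, formulas \eqref{eq_var} and \eqref{eq_log} now give
\[
\var[\kappa_B]\lesssim\Big|\iint\bar\Lambda\,\alpha(\tau)\overline{\alpha(\sigma)}\,d\tau\,d\sigma\Big|+\iint k^2\log\frac2{1-|\Lambda|^2}\ \omega(\tau)\omega(\sigma)\,d\tau\,d\sigma .
\]
The first term is $\lesssim\int|\alpha|^2$ by \eqref{eq_dual}. The second is $\lesssim\int\omega^2$ by Lemma \ref{lem_H} and Schur's test. This proves (i), and with it the upper bound in (ii).

\step3 We prove (iii). If $\mu=0$, then $\Xi=-t\Lambda_\tau\bar\Lambda_\sigma/D$. Since $\int_0^1tD^{-2}dt=\frac12(1-|\Lambda|^2)^{-1}$,
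\[
\var[\kappa_B]=-\frac1{4\pi^2}\iint\frac{\Re(\Lambda_\tau\bar\Lambda_\sigma)}{1-|\Lambda|^2}\,d\tau\,d\sigma .
\]
Put $\tau=R\theta$, $\sigma=\tau-x$ with $|x|\le\pi R$, and $e=ie^{i\theta}$. Then
\[
\Lambda=H(z(\tau)-z(\sigma))\,e^{i(R^2\sin(x/R)-Rx)}.
\]
As $R\to\infty$, $\Lambda$ tends to $H(xe)$, while $\Lambda_\tau$ and $-\Lambda_\sigma$ tend to $\partial_eH(xe)$. The integrand is $O(k^2)$ by \eqref{eq_k}, so it is bounded, and its tails are uniformly small by Lemma \ref{lem_H}(ii). Passing to the limit gives (iii).

\subsection{Lower bound}
Assume \eqref{A1}. Take $\varphi\in\Hs^\infty$ with $\varphi(0)=0$ and $D\varphi(0)$ invertible. Fix a real $\vartheta\in C_c^\infty(B_1)$ with $\int_\R\partial_y\vartheta(x,0)\,dx=1$. With $\Delta$ the standard Laplacian, $u(s)=\varepsilon^{-2}(\Delta\vartheta)(s/\varepsilon)$ is a test function for $\varepsilon\le1/2$. Differentiating the identity $\int\Delta\vartheta(s)\log|x+s|\,dA(s)=2\pi\vartheta(-x)$ gives
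\[
\int_\C\frac{u(s)}{x+s}\,dA(s)=\frac1\varepsilon\,\hat u\Big(\frac x\varepsilon\Big),\qquad\hat u(x):=-4\pi(\partial\vartheta)(-x).
\]
The function $\hat u$ is smooth and supported in $B_1$, and $\frac1{2\pi}\int_\R\Im\hat u(x)\,dx=1$.

For $w\in\partial B$, let $y(\tau)$, $|\tau|\le\pi R$, parametrize $\partial B-w$ by arc length, with $y(0)=0$. Let $K$ be large, put $m=K/\partial_{y'(0)}\varphi(0)$, and write $\Phi_s=\Phi^w_{s,m}$. By the winding formula,
\[
\mathcal L_{\kappa_B}(w,m)=\frac1{2\pi}\int_{-\pi R}^{\pi R}\int_\C u(s)\ \E\,\Im\frac{\partial_\tau[\Phi_s(y(\tau))]}{\Phi_s(y(\tau))}\,dA(s)\,d\tau .
\]
Terms that do not depend on $s$ make no contribution.

\step1 Consider the arc $|\tau|\le1/K$. There $(\Phi_s/H)(y(\tau))=g(\tau)+s$, where $g$ does not depend on $s$. We have $g(0)=0$ and $\var[g(\tau)]\asymp\tau^2$. Moreover $g'(\tau)-K$ has mean and variance bounded independently of $K$. Write $g(\varepsilon x/K)/\varepsilon=x+\xi(x)$. Then
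\[
|\E\xi(x)|\lesssim|x|/K,\qquad\var[\xi(x)]\asymp x^2/K^2,\qquad\|\xi'(x)\|_{L^3}\lesssim1/K,
\]
and the arc contributes
\[
\frac1{2\pi}\int_{|x|\le1/\varepsilon}\E\,\Im\big[\hat u(x+\xi(x))(1+\xi'(x))\big]\,dx .
\]
For $|x|\le2$ the integrand is $\Im\hat u(x)+O(1/K)$. For $|x|>2$, the Gaussian density of $\xi(x)$ gives $\mathbb P(|x+\xi(x)|\le1)\lesssim K^2x^{-2}e^{-cK^2}$. By H\"older's inequality the integrand is then $O(K^{-1}|x|^{-4/3})$. So this arc contributes $1+O(1/K)$, uniformly in $\varepsilon$.

\step2 On the remaining arc we may replace $\partial_\tau$ by $\nabla=\nabla_{y'(\tau)}$, since the difference does not depend on $s$. The covariance of $(\Phi_s,\nabla\Phi_s)$ is independent of $s$, and $V=\var[\Phi_s]\ge c_K$. The mean $(n_0,n_1)$ of this vector is a bounded vector plus $s(H,\nabla H)(y(\tau))$. If $\nu$ is the regression coefficient of $\nabla\Phi_s$ on $\Phi_s$, then
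\[
\E\frac{\nabla\Phi_s}{\Phi_s}=\nu+(n_1-\nu n_0)\,\frac{1-e^{-|n_0|^2/V}}{n_0},
\]
which is smooth in $(n_0,n_1)$. Its second derivatives in $s$ are therefore at most $C_Kk(y(\tau))^2$. As $u$ annihilates affine functions, this arc contributes at most $C_K\varepsilon^2\int k(y(\tau))^2d\tau\le C_K'\varepsilon^2$.

Choosing first $K$ and then $\varepsilon$, we get $\mathcal L_{\kappa_B}(w,m)\ge1/2$ for all $w\in\partial B$. Lemma \ref{lem_test} gives $\var[\kappa_B]\ge cR$. \qed

\section{Uncharged Zeros: Proof of Theorem \ref{th2}}\label{sec_unch}

Throughout this section we assume \eqref{A1}. If $H$ is of analytic type, we change variables so that $H=e^{-|z|^2/2}$. The disk $B$ then becomes an ellipse $\Omega$ of fixed shape. Otherwise we let $\Omega=B$. We write $N^-$ for the number of negative zeros in $\Omega$.

Define the \emph{jet} $Jf=(f,\D_1f)$ in the analytic case, and $Jf=(f,\D_1f,\D_2f)$ otherwise. In both cases $JF(z)$ has an invertible covariance matrix $\Sigma_0$ that does not depend on $z$. Let
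\[
\beta(z)=\big(\E|\D_2F(z)|^2\big)^{1/2}.
\]
In the analytic case $\D_2F=\D_2F_1$ is deterministic, and otherwise $\beta\asymp1$. In both cases $\beta$ is bounded, and \eqref{eq_KR} shows that negative zeros have intensity $\rho\asymp\beta^4$. Thus
\begin{equation}\label{eq_mean}
\E[N^-]\asymp\int_\Omega\beta^4\,dA .
\end{equation}

\subsection{Lower bound}

\begin{prop}\label{prop_low}
For each $\eta>0$ there are $c,R_0>0$ such that $\var[N^-]\ge cR^2$ whenever $R\ge R_0$ and $\int_\Omega\beta^2dA\ge\eta R^2$.
\end{prop}

\begin{proof}
We may assume that the variance is finite. Constants may depend on $\eta$, but not on the parameters $\delta$ and $K$ below, unless indicated. Let $\Omega'\subset\Omega$ correspond to the concentric disk of radius $R-1$. Let $\varphi$ and $\chi$, and in the non-analytic case $\psi$, be as in \eqref{eq_jets}.

\step1 \emph{Local coordinates.} The map $\zeta=\varphi/H$ is a $C^2$ diffeomorphism near $0$, with inverse $y(\zeta)=\zeta+O(|\zeta|^2)$. Fix a small $r_0$ such that $U=y(B_{r_0})$ is contained in $\Omega-w$ for all $w\in\Omega'$. For $0<|\zeta|\le r_0$, define
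\[
g(\zeta)=(G^w/H)(y(\zeta)),\qquad a=|\partial g-g/\zeta|,\qquad b=|\bar\partial g|,\qquad d=b^2-a^2 .
\]
Since $g(0)=0$, the Gaussian variables $\partial g$, $\bar\partial g$ and $g/\zeta$ have uniformly bounded means and variances. Since $Dy=I+O(|\zeta|)$ and $DH(z)=O(|z|)$, we also have
\begin{equation}\label{eq_b}
\big\|\,b-|\D_2F(w+y(\zeta))|\,\big\|_{L^2}\lesssim|\zeta| .
\end{equation}
For a quantity $Y$ that depends on $w$, $\zeta$ and the realization, write
\[
\langle Y\rangle_r=\frac1{|\Omega'|}\int_{\Omega'}\int_0^{2\pi}\E\big[Y|_{\zeta=re^{i\theta}}\big]\,d\theta\,dA(w).
\]
We shall use the functions
\begin{equation}\label{eq_Gamma}
\begin{gathered}
\Gamma(a,b,\sigma)=\frac1{\pi\sigma^2}\int_{|t|\le\sigma}\big(b^2-|a-t|^2\big)_+\,dA(t),\\
\Gamma_0(b,\sigma)=\Gamma(b,b,\sigma),\qquad Q(a,b,\sigma)=\Gamma(a,b,\sigma)-\Gamma_0(b,\sigma),
\end{gathered}
\end{equation}
whose elementary properties are listed in Lemma \ref{lem_cap}. For $0<\delta<r_0$, set
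\begin{gather*}
I(\delta)=\int_0^{r_0}\big\langle\Gamma(a,b,\tfrac\delta r)\big\rangle_r\frac{dr}r,\qquad
\mathcal E(\delta)=\int_0^{r_0}\big\langle Q(a,b,\tfrac\delta r)\big\rangle_r\frac{dr}r,\\
S(\delta)=\int_\delta^{r_0}\langle d_+\rangle_r\frac{dr}r .
\end{gather*}

\step2 \emph{A small variance makes $I$ nearly constant.} We claim that, for $0<\delta'<\delta<r_0$ and $K\ge1$,
\begin{equation}\label{eq_I}
|I(\delta)-I(\delta')|\le CK^4\delta+Ce^{-cK^2}\log\frac1{\delta'}+C_{K,\delta'}\frac{\var[N^-]^{1/2}}R .
\end{equation}
Let $u$ be the uniform probability density on $B_\delta$ minus that on $B_{\delta'}$. This is a test function. We integrate $\mathcal L_{N^-}(w,m)$ over $|m|\le K$ and average over $w\in\Omega'$. By Lemma \ref{lem_test}, the result is bounded by the last term in \eqref{eq_I}. We now evaluate it, counting separately the zeros of $\Phi^w_{s,m}$ outside and inside $U$.

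Let $z\notin U$. The jet $J\Phi^w_{s,m}(z)$ has covariance $\Sigma_0-JH(z)JH(z)^*$, and its first entry has variance $\gtrsim1$. Its mean is $sJH(z)$ plus a vector of size $O(K)$ that does not depend on $s$. In the analytic case, $\D_2\Phi^w_{s,m}$ is bounded, deterministic and independent of $s$. So the intensity \eqref{eq_KR} is Lipschitz in $s$, for $|s|\leq 1$, with constant $O(K^2)$.

For $|z|$ larger than a fixed constant, the covariance is uniformly invertible. The intensity is then the integral of a Gaussian density against a measure of quadratic growth, so its second derivatives in $s$ are $O(K^2k(z)^2)$. We use the Lipschitz bound for bounded $z$, and the second order bound together with $k\in L^2(\C)$ for the other $z$. After integration in $m$, the zeros outside $U$ contribute $O(K^4\delta)$.

Inside $U$ we have $\Phi^w_{s,m}/H=g(\zeta)+s+m\zeta$. For $s\ne0$, the zeros are the solutions of $f(\zeta)=m$, where $f=-(g+s)/\zeta$. Their charges are the signs of
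\[
\jac f=|\zeta|^{-2}\big(|\partial g+f|^2-b^2\big).
\]
By the area formula, the number of negative zeros in $U$, integrated over $|m|\le K$, equals
\[
\int_{|\zeta|<r_0}1_{\{|f|\le K\}}\Big(b^2-\Big|\partial g-\frac g\zeta-\frac s\zeta\Big|^2\Big)_+\frac{dA(\zeta)}{|\zeta|^2}.
\]
Without the indicator, the average of this expression over $s\in B_\delta$, over $w$ and over the realizations is $I(\delta)$. Where the positive part is non-zero, $|f|\le|\partial g|+b$. By Lemma \ref{lem_cap}(i) and Gaussian tail bounds, removing the indicator costs at most
\[
\int_0^{r_0}\Big\langle1_{\{|\partial g|+b>K\}}\min\{b^2,b^4r^2/\delta^2\}\Big\rangle_r\frac{dr}r\lesssim e^{-cK^2}\log\frac1\delta .
\]
The same holds for $\delta'$, and \eqref{eq_I} follows.

\step3 \emph{The part coming from $\Gamma_0$ is nearly constant.} We claim that
\begin{equation}\label{eq_ref}
I(\delta)=\mathcal E(\delta)+\frac\pi{|\Omega'|}\int_{\Omega'}\beta^2dA+O\Big(\delta\log\frac1\delta\Big).
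\end{equation}
Let $\sigma=\delta/r$. By \eqref{eq_b} and Lemma \ref{lem_cap}(i), replacing $b$ with $|\D_2F(w+y(\zeta))|$ changes $\langle\Gamma_0(b,\sigma)\rangle_r$ by $O(r\min\{\sigma,\sigma^{-2}\})$. Replacing next $w+y(\zeta)$ with $w$ produces an error of the same size, because the symmetric difference of $\Omega'$ and $\Omega'+y(\zeta)$ has area $O(r|\Omega'|)$. These errors integrate to $O(\delta\log\frac1\delta)$ against $dr/r$. The first argument of $\Gamma_0$ now no longer depends on $\zeta$. We extend the integral in $r$ to infinity, at a cost $O(\delta)$, and apply the last identity in Lemma \ref{lem_cap}(i). This proves \eqref{eq_ref}.

\step4 \emph{Two estimates involving $d$.} By Lemma \ref{lem_cap}(ii) and Cauchy--Schwarz,
\begin{equation}\label{eq_ES}
|\mathcal E(\delta)-S(\delta)|\lesssim\int_0^{r_0}\langle|d|\rangle_r^{1/2}\min\Big\{\Big(\frac\delta r\Big)^{1/2},\frac r\delta\Big\}\frac{dr}r\lesssim1 .
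\end{equation}
Next, $d/|\zeta|^2=-\jac f_0$, where $f_0=g/\zeta$. By Stokes' theorem, the integral of $\jac f_0$ over an annulus is the difference of two boundary integrals $\frac12\oint\Im(\bar f_0\,df_0)$. These have bounded expectation, since $\E[|f_0||Df_0|]\lesssim1/|\zeta|$. Hence
\begin{equation}\label{eq_null}
\Big|\int_{r_1}^{r_2}\langle d\rangle_r\frac{dr}r\Big|\lesssim1,\qquad0<r_1<r_2\le r_0 .
\end{equation}

\step5 \emph{The gain of order $\sqrt\delta$.} We claim that, for $\delta$ small, $R$ large and $\delta'\le\delta$,
\begin{equation}\label{eq_gain}
\mathcal E(\delta)\le S(\delta')-c\sqrt\delta+C(\delta'/\delta)^2 .
\end{equation}
Fix $\zeta$ with $|\zeta|=r$. For $h\in\Hs$ with $h(0)=0$, let $g_h=(h/H)\circ y$. Shifting $F^w$ by $h$ shifts $g$ by $g_h$. So, if $\bar\partial g_h(\zeta)=0$, then
\[
\var\big[\partial g-g/\zeta\ \big|\ \bar\partial g\big]\ge|\partial g_h-g_h/\zeta|^2/\|h\|^2 .
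\]
In the analytic case take $h=\chi=z^2H$. Otherwise take $h=\chi-\nu\psi$, where
\[
\nu=\bar\partial g_\chi(\zeta)/\bar\partial g_\psi(\zeta)=\bar\partial\chi_2(\zeta)+O(r^2).
\]
In both cases $\|h\|\lesssim1$ and $\bar\partial g_h(\zeta)=0$. Euler's identity for $\chi_2$ gives
\[
\partial g_h-\frac{g_h}\zeta=\partial\chi_2-\frac{\chi_2}\zeta+\frac{\bar\zeta}\zeta\,\bar\partial\chi_2+O(r^2)=\frac{\chi_2(\zeta)}\zeta+O(r^2).
\]
Thus the conditional variance is $\gtrsim r^2$ when $r$ is small and $\zeta/r$ lies in a fixed arc.

The modulus of a circularly symmetric Gaussian variable with variance $V$, shifted by any constant, has density at most $CV^{-1/2}$. Hence there is $c_1>0$ such that, for these $\zeta$,
\[
\mathbb P\big(|a-b|\ge c_1r\ \big|\ \bar\partial g\big)\ge1/2 .
\]
By \eqref{eq_b} and the hypothesis on $\beta$, the average of $\E[b^2]$ over $w\in\Omega'$ is $\gtrsim1$ for $r$ small and $R$ large. As $\E[b^4]\lesssim1$, the average of $\mathbb P(b\ge c_2)$ is at least $c_2$, for some $c_2>0$.

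Let $r_*=\sqrt{\delta/c_1}$. For $r\in[r_*,2r_*]$ we have $\sqrt\delta\asymp\delta/r\le\min\{c_1r,c_2\}$. For these $r$, Lemma \ref{lem_cap}(iii) gives $\langle Q\rangle_r\le\langle d_+\rangle_r-c\sqrt\delta$. For the other $r\ge\delta'$ we use $Q\le d_+$, and for $r<\delta'$ we use $Q\le b^4r^2/\delta^2$. Integration gives \eqref{eq_gain}.

\step6 \emph{Choice of scales.} Let $\delta$ be small, and put
\[
K=\log\frac1\delta,\qquad n=\lceil\delta^{-2}\rceil,\qquad\delta_j=\delta^2e^{-j}\quad(0\le j\le n).
\]
The first two terms on the right of \eqref{eq_I}, with $\delta'=\delta_j$, are $o(\delta^{3/4})$. So is the error term in \eqref{eq_ref}. Consequently there is $\varepsilon(\delta)>0$ such that $\var[N^-]\le\varepsilon(\delta)R^2$ implies
\begin{equation}\label{eq_flat}
|\mathcal E(\delta)-\mathcal E(\delta_j)|\le\delta^{3/4},\qquad0\le j\le n .
\end{equation}
We show that \eqref{eq_flat} is impossible for a sufficiently small $\delta$, which depends only on $H$, $M$ and $\eta$.

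By \eqref{eq_flat} and \eqref{eq_ES}, $S(\delta_n)-S(\delta)\lesssim1$. Since $|d|=2d_+-d$, estimate \eqref{eq_null} gives
\[
\int_{\delta_n}^\delta\langle|d|\rangle_r\frac{dr}r\lesssim1 .
\]
We now sum the first inequality in \eqref{eq_ES} over the scales $\delta_j$. The sum of the weights is bounded, and it decays like a power of $r$ outside $[\delta_n,\delta]$. By Cauchy--Schwarz,
\[
\sum_{j=0}^n|\mathcal E(\delta_j)-S(\delta_j)|\lesssim1+\int_{\delta_n}^\delta\langle|d|\rangle_r^{1/2}\frac{dr}r\lesssim\sqrt n .
\]
So $|\mathcal E(\delta_j)-S(\delta_j)|\lesssim\delta$ for some $j$. With $\delta'=\delta_j$, estimate \eqref{eq_gain} becomes
\[
\mathcal E(\delta)\le\mathcal E(\delta_j)-c\sqrt\delta+C\delta .
\]
This contradicts \eqref{eq_flat} when $\delta$ is small. For that $\delta$, we conclude that $\var[N^-]>\varepsilon(\delta)R^2$.
\end{proof}

\subsection{Upper bound}

\begin{prop}\label{prop_up}
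If \eqref{A2} holds, then $\var[N^-]\lesssim\int_\Omega\beta^2dA$. If moreover $F_1=0$, then $R^{-2}\var[N^-]$ converges as $R\to\infty$.
\end{prop}

\begin{proof}
Let $\rho_2$ be the two-point function of the negative zeros, so that
\[
\var[N^-]=\int_\Omega\rho\,dA+\iint_{\Omega\times\Omega}\big(\rho_2(z,w)-\rho(z)\rho(w)\big)\,dA(z)\,dA(w).
\]
The vector $\xi(z)=\Sigma_0^{-1/2}JF_0(z)$ is standard Gaussian. Let $\mathsf B=\E[\xi(z)\xi(w)^*]$. By Lemma \ref{lem_H}(i), $\|\mathsf B\|$ is a square integrable function of $z-w$, and there is $r_1$ such that $\|\mathsf B\|\le1/2$ for $|z-w|>r_1$.

\step1 Let $w=z+re$, with $|e|=1$ and $0<r\le r_1$. By \eqref{A2},
\[
Z=r^{-2}\big(F^z(re)-F^z(0)-r\,\partial_eF^z(0)\big)
\]
has bounded mean and variance. On the event $F(z)=F(w)=0$ we have $\nabla_eF(z)=-rZ$, and therefore $|\jac F(z)|\le r|Z||\nabla_{ie}F(z)|$. A symmetric bound holds at $w$.

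The density of $(F(z),F(w))$ at the origin is $\lesssim r^{-2}e^{-q}$, where $q$ is the value there of the quadratic form in the exponent. Conditioning on $F(z)=F(w)=0$ does not increase variances, and it moves the mean of a variable by at most $\sqrt q$ standard deviations. Hence $\rho_2\lesssim e^{-q}(1+q)^2\lesssim1$. In the analytic case, \eqref{eq_KR} for pairs also gives $\rho_2\lesssim\beta(z)^2\beta(w)^2/r^2$. In both cases,
\[
\rho_2(z,w)\lesssim\beta(z)\beta(w)/|z-w|,\qquad|z-w|\le r_1 .
\]

\step2 Let $|z-w|>r_1$. Denote by $\gamma$ the density of $\xi(z)$, and by $\gamma_{\mathsf B}$ that of $(\xi(z),\xi(w))$. The Kac--Rice formulas read
\[
\rho(z)=\int\gamma\,d\Theta_z,\qquad\rho_2(z,w)=\iint\gamma_{\mathsf B}\,d\Theta_z\,d\Theta_w .
\]
Here $\Theta_z$ is Lebesgue measure on the hyperplane $\{F(z)=0\}$, weighted by $(-\jac F(z))_+$. For each fixed $c>0$ it satisfies $\int e^{-c|x|^2}d\Theta_z\lesssim\beta(z)$. By Taylor's formula,
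\[
\gamma_{\mathsf B}(x,x')=\gamma(x)\gamma(x')\big(1+2\Re(x^*\mathsf Bx')\big)+O\big(\|\mathsf B\|^2e^{-c|x|^2-c|x'|^2}\big).
\]
With $\alpha(z)=\int x\,\gamma(x)\,d\Theta_z(x)$, which is $O(\beta(z))$, this gives
\[
\rho_2(z,w)-\rho(z)\rho(w)=2\Re\big(\alpha(z)^*\mathsf B\,\alpha(w)\big)+O\big(\beta(z)\beta(w)\|\mathsf B\|^2\big).
\]
The integral of the first term over all of $\Omega\times\Omega$ is $2\,\E|\int_\Omega\alpha^*\xi\,dA|^2$, which is $\lesssim\int_\Omega\beta^2dA$ by \eqref{eq_dual}. On $|z-w|\le r_1$, that term and $\rho(z)\rho(w)$ are $O(\beta(z)\beta(w))$. Schur's test bounds all the remaining contributions by $C\int_\Omega\beta^2dA$.

If $F_1=0$, then $\alpha=0$ by circular symmetry. So $\rho_2-\rho^2$ is an integrable function of $z-w$, and the limit exists by dominated convergence.
\end{proof}

\subsection{Conclusion}
We have $N_B=\kappa_B+2N^-$ and $N_B^+=\kappa_B+N^-$, while $\var[\kappa_B]\lesssim R$ by Theorem \ref{th1}. It therefore suffices to prove Theorem \ref{th2} for $N^-$.

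If $H$ is not of analytic type, then $\beta\asymp1$. If $\E[N^-]\ge\eta R^2$, then \eqref{eq_mean} and the boundedness of $\beta$ give $\int_\Omega\beta^2dA\gtrsim\eta R^2$. So parts (i) and (ii) follow from Proposition \ref{prop_low}. Part (iii) follows from Proposition \ref{prop_up}, because $\int_\Omega\beta^2dA\lesssim R\,\E[N^-]^{1/2}\lesssim R^2$ by Cauchy--Schwarz and \eqref{eq_mean}.

For Corollary \ref{cor}(i), note that $N_B=\kappa_B$ if $F_1=0$ and $H$ is of analytic type. For the other kernels, apply Theorem \ref{th2}(i) and the last claim of Proposition \ref{prop_up}. Corollary \ref{cor}(ii) follows from Theorem \ref{th2}(ii) and (iii). \qed

\section{Applications}\label{sec_app}

\subsection{Gaussian entire functions}
\begin{proof}[Proof of Theorem \ref{th3}]
By \cite[Lemma 9.1]{FHKR}, the function $F^{(n)}=(n!)^{-1/2}e^{-|z|^2/2}(\bar z-\partial)^nG$ is a GWHF with kernel $L_n(|z|^2)e^{-|z|^2/2}$. Each iterated twisted derivative of its mean is a multiple of some $\D_1^j(e^{-|z|^2/2}G_1)$. These functions are bounded, by Cauchy estimates applied to the twisted shifts of $e^{-|z|^2/2}G_1$. So \eqref{A1} and \eqref{A2} hold.

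For $n=0$ all charges are positive, and Theorem \ref{th1}(ii) applies. For $n\ge1$ the kernel is not of analytic type, and Theorem \ref{th2} applies. Finally, suppose that the zeros of $G$ and $F^{(1)}$ are non-degenerate, as is almost surely the case. Then the negative zeros of $F^{(1)}$ are the local maxima of $e^{-|z|^2/2}|G|$, and its positive zeros are the saddle points. This is the pathwise computation in \cite[Section 9.2]{FHKR}, which uses only that $G$ is entire.
\end{proof}

\subsection{Time-frequency analysis}
\begin{proof}[Proof of Theorem \ref{th4}]
Normalize $\|g\|_2=1$ and set $F_g(z)=e^{-ixy}V_g(f+\mathcal W)(\bar z/\sqrt\pi)$, for $z=x+iy$. By \cite[Lemma 9.2]{FHKR} and its proof, $F_g$ is a GWHF with smooth kernel, and
\[
\D_1F_g=\sqrt\pi\,F_{tg}-\tfrac1{2\sqrt\pi}F_{g'},\qquad\D_2F_g=-\sqrt\pi\,F_{tg}-\tfrac1{2\sqrt\pi}F_{g'} .
\]
Since $M^\infty(\R)$ does not depend on the window, these identities give \eqref{A1} and \eqref{A2}. They also show that $(F_g,\D_1F_g,\D_2F_g)$ is degenerate if and only if $g$, $tg$ and $g'$ are linearly dependent. This happens exactly when $g$ is a generalized Gaussian. The normalization $DH(0)=0$ does not affect degeneracy.

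If $g$ is not a generalized Gaussian, then Lemma \ref{lem_type} and Theorem \ref{th2} give variance $\asymp R^2$. If it is, then the first order operator that annihilates the noise also annihilates the mean. After the change of variables in Lemma \ref{lem_type}, this operator is $\D_2$. So there are no negative zeros, and Theorem \ref{th1}(ii) gives variance $\asymp R$. This proves (i).

For the Gaussian window, $F_g=e^{-|z|^2/2}G$ with $G$ as in Theorem \ref{th3}, and (ii) follows.
\end{proof}

\section{Auxiliary Results}\label{sec_aux}

\begin{lemma}\label{lem_cap}
Let $a,b\ge0$, $\sigma,\delta>0$ and $d=b^2-a^2$. The functions \eqref{eq_Gamma} have the following properties.
\begin{itemize}
\item[(i)] $0\le\Gamma\le\min\{b^2,b^4/\sigma^2\}$, $\ \Gamma_0\le2b\sigma$, $\ |\partial_b\Gamma_0|\le\min\{2\sigma,4b^3/\sigma^2\}$, and
\[
2\pi\int_0^\infty\Gamma_0(b,\delta/r)\,\frac{dr}r=\pi b^2 .
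\]
\item[(ii)] $|Q-d_+|\le4(b|d|\sigma)^{1/2}$ and $|Q|\le2b^2|d|^{1/2}/\sigma$.
\item[(iii)] $Q\le d_+$. If $\sigma\le\min\{b,|a-b|\}$, then $Q\le d_+-cb\sigma$, with an absolute constant $c>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $x\mapsto(b^2-|x|^2)_+$ on $\C$ is $2b$-Lipschitz and has integral $\pi b^4/2$. This gives the bounds on $\Gamma$ and $\Gamma_0$, and also
\[
|Q-d_+|\le4b\sigma,\qquad|Q|\le2b|a-b|\le2|d| .
\]
Part (ii) follows by taking geometric means: of $4b\sigma$ and $3|d|$ for the first bound, and of $2|d|$ and $b^4/\sigma^2$ for the second.

The integrand of $\Gamma_0$ is $(2b\Re t-|t|^2)_+$. It is supported in the disk $|t-b|\le b$, where its derivative in $b$ is $2\Re t$. This gives the bound on $\partial_b\Gamma_0$. By scale invariance of $dr/r$, the integral in (i) equals $\int_\C(2b\Re t-|t|^2)_+|t|^{-2}dA(t)$, which is $\pi b^2$.

We turn to (iii). The convolution of two radially non-increasing functions is radially non-increasing. So $\Gamma$ is non-increasing in $a$, and $Q\le0$ for $a\ge b$. On the other hand,
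\[
\Gamma(a,b,\sigma)=d-\frac{\sigma^2}2+\frac1{\pi\sigma^2}\int_{|t|\le\sigma}\big(|a-t|^2-b^2\big)_+\,dA(t).
\]
The last term is an even convex function of $a\in\R$, hence non-decreasing for $a\ge0$. Thus $Q\le d$ for $a\le b$.

Finally, let $\sigma\le\min\{b,|a-b|\}$. Then $\Gamma=0$ if $a>b$, and $\Gamma=d-\sigma^2/2$ if $a<b$. In both cases $\Gamma\le d_+$. Moreover $\Gamma_0$ is at least the average of $b(2\Re t-|t|)_+$ over $|t|\le\sigma$, which equals $cb\sigma$.
\end{proof}

\end{document}
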